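\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\Td}{\operatorname{Td}}

\begin{document}

\title{Shift operators for Hamiltonian $S^1$-actions and symmetries of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth complete intersection of complex dimension $n\geq 3$, with its Fubini-Study form, has a non-trivial symplectic $S^1$-action only if it is a projective space or a quadric. Nothing is assumed about the fixed point set. If $n$ is odd or $n=4$, the same holds for every symplectic form on the underlying manifold. In the other dimensions it holds for every symplectic form with non-zero Todd genus. We also show that a closed symplectic manifold with a non-trivial Hamiltonian $S^1$-action and the even Betti numbers of projective space has no odd rational cohomology.
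\end{abstract}

\section{Introduction}

Benoist proved that projective spaces and quadrics are the only smooth complete intersections of complex dimension at least two with infinitely many automorphisms \cite[Theorem 3.1]{B}. This paper studies the symplectic counterpart, which was posed by Lindsay \cite[Question 1.1]{L2}.

\begin{question}\label{ques}
Which complete intersections are diffeomorphic to a closed symplectic manifold with a non-trivial Hamiltonian $S^1$-action?
\end{question}

Write $X_n(d_1,\ldots,d_r)\subset\CP^{n+r}$ for a smooth complete intersection of complex dimension $n$ and multidegree $(d_1,\ldots,d_r)$. For $n=3$, Dessai and Wiemeler \cite{DW} showed that only $X_3(1)$ and $X_3(2)$ occur, even for smooth actions. For $n=4$, the main theorem of \cite{L2} leaves the candidates $X_4(1)$, $X_4(2)$ and $X_4(2,2)$. For $n\geq5$, the results of \cite{L1,L2} exclude fixed components of positive dimension congruent to $2n$ modulo $4$ by hypothesis. They leave $X_n(2,2)$ undecided for all even $n\geq4$, even when the fixed points are isolated. A sharp answer is given in \cite[Theorem 1.5]{L2} for GKM actions preserving the Fubini-Study form.

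\textbf{Symplectic circle actions on complete intersections.} Let $(M,\omega)$ be diffeomorphic to $X=X_n(d_1,\ldots,d_r)$, with $n\geq3$. Let $x$ be the generator of $H^2(M,\Z)$ which is a positive multiple of $[\omega]$. Define integers $k(\omega)$ and $k_X$ by
$$c_1(M,\omega)=k(\omega)\,x,\qquad k_X=n+1-\sum_a(d_a-1).$$
For the Fubini-Study form, $k(\omega_{FS})=k_X$. As $M$ is simply connected, every symplectic $S^1$-action is Hamiltonian. We denote its extremal fixed components by $M_{\min}$ and $M_{\max}$.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a closed symplectic manifold diffeomorphic to a complete intersection $X$ of complex dimension $n\geq3$, with a non-trivial symplectic $S^1$-action. Assume any one of the following.
\begin{enumerate}
\item[a)] $n$ is odd, or $n=4$.
\item[b)] $k(\omega)\geq k_X$.
\item[c)] $M_{\min}$ or $M_{\max}$ has real dimension at most $4$.
\end{enumerate}
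Then $X$ is $X_n(1)$ or $X_n(2)$.
\end{theorem}

Both $X_n(1)$ and $X_n(2)$ have such actions, so the conclusion is sharp. Part a) answers Question \ref{ques} completely in odd complex dimensions, and removes $X_4(2,2)$ from the main theorem of \cite{L2}. Part c) answers it for actions with isolated fixed points in all dimensions $n\geq3$. Since $k(\omega)>0$ in the presence of an action, part b) rules out every symplectic form on every non-Fano complete intersection. Together with Benoist's theorem it also gives the following, which removes the GKM hypothesis from \cite[Theorem 1.5]{L2}.

\begin{corollary}\label{fs}
Let $X$ be a smooth complete intersection of complex dimension at least $3$. Then $(X,\omega_{FS})$ has a non-trivial symplectic $S^1$-action $\iff|Aut(X)|=\infty$.
\end{corollary}

Theorem \ref{main} does not settle all of Question \ref{ques}. It leaves open the case of a Fano complete intersection of even complex dimension $n\geq6$ carrying an exotic symplectic form with Todd genus zero. Section \ref{remaining} describes this case precisely.

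\textbf{Vanishing of odd cohomology.} For odd $n$, Theorem \ref{main} follows from a general statement. In real dimension $6$ that statement is part of Tolman's classification \cite{T}.

\begin{theorem}\label{odd}
Let $(M,\omega)$ be a closed symplectic $2n$-manifold with a non-trivial Hamiltonian $S^1$-action. If $b_{2i}(M)=1$ for $0\leq i\leq n$, then all odd Betti numbers of $M$ vanish.
\end{theorem}

The proof is given in Section \ref{reduced}. The even equivariant quantum cohomology of $M$ is the homogeneous coordinate ring of a plane curve. The shift operator of the action gives a function on this curve whose zeros and poles record the critical values of the Hamiltonian. The residue theorem then shows that the curve has no multiple component. On the other hand, odd cohomology produces nilpotent elements.

The case of even $n$ is treated in Section \ref{even}. There the nilpotents come from primitive classes, provided that $k(\omega)>n/2$. This bound is obtained from the first Pontryagin class and from the signature formula of \cite{L2}.

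Several ideas are borrowed. Shift operators were introduced by Okounkov and Pandharipande \cite{OP} as an equivariant lift of Seidel's construction \cite{Se}. We use the symplectic version of \cite{LJ,GMP}. Lemma \ref{local} is a weak form of the fixed point descriptions of these operators in \cite{MT,I}. That odd classes obstruct semisimplicity of quantum cohomology is well known, see \cite{HMT}. Lemma \ref{pont} combines the use of the equivariant Pontryagin class, as in \cite{DW}, with the study of a largest weight, as in \cite{JT}.

\section{Preliminaries}

\subsection{Hamiltonian $S^1$-actions}

Throughout, $(M,\omega)$ is a closed connected symplectic $2n$-manifold with $b_2(M)=1$. It carries a non-trivial Hamiltonian $S^1$-action with Hamiltonian $H$. For a fixed component $F$, let $n_F$ be its complex dimension and $\lambda_F$ its number of negative weights. The weights along $M_{\min}$ are non-negative. We call $F$ \textbf{standard} if it has the Betti numbers of $\CP^{n_F}$.

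Rescale $\omega$ so that $[\omega]$ comes from a generator $x$ of $H^2(M,\Z)$ modulo torsion, and write $c_1(M)=kx$ rationally. Choose the generator $t\in H^2(BS^1,\Z)$ so that a line of weight $w$ has Euler class $-wt$. Lift $x$ to an integral equivariant class, again called $x$. After adding a constant to $H$, this class restricts to $x|_F+H(F)t$ on each fixed component $F$ \cite{AB}. The equivariant first Chern class is $kx$ plus a multiple of $t$, so
\begin{equation}\label{wsum}
\text{the sum of the weights along $F$}=-kH(F)+\text{constant}.
\end{equation}
Comparing $M_{\min}$ with $M_{\max}$ shows that $k>0$. Thus $M$ is monotone.

\begin{theorem}[\cite{Ki,AB}]\label{kirwan}
We have $b_i(M)=\sum_F b_{i-2\lambda_F}(F)$. The ring $V=H^*_{S^1}(M,\C)$ is free over $\C[t]$, and $V/tV=H^*(M,\C)$. Restriction gives $V[t^{-1}]=\bigoplus_F H^*(F,\C)[t^{\pm1}]$.
\end{theorem}

These facts do not need $b_2(M)=1$. In particular they apply to the components of $M^{\Z_w}$, which are invariant symplectic submanifolds. The pairing $\langle a,b\rangle=\int_M ab\in\C[t]$ is perfect on $V$. The next lemma is Tolman's \cite[Lemma 3.1]{T}. We include the proof because we need the integral statement.

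\begin{lemma}\label{index}
For a fixed component $F$, put
$$\gamma_F=\prod_{H(F')<H(F)}(x-H(F')t)^{n_{F'}+1}.$$
Then $\gamma_F|_F$ is divisible, in $H^*(F,\Z)[t]$, by the equivariant Euler class of the negative normal bundle of $F$. In particular $\lambda_F\leq\sum_{H(F')<H(F)}(n_{F'}+1)$.
\end{lemma}

\begin{proof}
Consider the pair of sublevel sets on either side of a critical level. By the Thom isomorphism, its equivariant cohomology is a sum of shifted modules $H^*(F',\Z)[t]$, and $(x-H(F')t)^{n_{F'}+1}$ annihilates the summand of $F'$. By induction over the critical levels, $\gamma_F$ vanishes on the sublevel set just below $F$. So just above $F$ it comes from the relative group, which gives the divisibility. The inequality follows because $\gamma_F|_F\neq0$.
\end{proof}

We need two more localization formulas. Let $\Td$ be the Todd genus and $\sigma$ the signature, and put $I_{JR}=\sigma-\sum_i(b_{4i}-b_{4i+2})$.

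\begin{theorem}\label{genera}
\begin{enumerate}
\item[a)] \cite[Section 5.7]{HBJ} $\Td(M)=\Td(M_{\min})=\Td(M_{\max})$.
\item[b)] \cite[Proposition 3.2]{L2} $I_{JR}(M)=\sum_F(-1)^{\lambda_F}I_{JR}(F)$.
\end{enumerate}
\end{theorem}

Part a) is the case $y=0$ of the formula $\chi_y(M)=\sum_F(-y)^{\lambda_F}\chi_y(F)$, applied to $H$ and to $-H$. A standard component has $I_{JR}(F)=0$, since $\int_Fx^{n_F}>0$.

\subsection{Equivariant quantum cohomology}

From now on, the \textbf{degree} of a class is half of its cohomological degree. The variables $t,q,z$ all have degree $1$, and $\theta=q\partial_q$.

The equivariant quantum product $*$ on $V[q]$ is graded, $\C[t,q]$-bilinear, associative and graded commutative, with unit $1$. It equals the cup product modulo $q^k$, it involves only powers of $q^k$, and it satisfies $\langle a*b,e\rangle=\langle a,b*e\rangle$.

\begin{theorem}[\cite{LJ}, {\cite[Theorems 1.1 and 1.2]{GMP}}]\label{shift}
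There are an equivariant lift $c$ of $c_1(M)$ and a homogeneous $\C[z,q^{\pm1}]$-linear bijection $\Sh$ of $V[z,q^{\pm1}]$ such that $\Sh(tv)=(t+z)\Sh(v)$ and $\Sh$ commutes with $z\theta+c*$. The exponents of $q$ occurring in $\Sh$ are congruent to one another modulo $k$.
\end{theorem}

These are properties (A)--(C) in the introduction of \cite{GMP}. Other sign conventions are reached by replacing $\Sh$ with its inverse, or $z$ with $-z$. The last sentence of the theorem is read off from the definition. Indeed, $\Sh$ counts sections of an $M$-bundle over $S^2$, weighted by $q$ to the power of their vertical Chern number, and two section classes differ by a class in $H_2(M,\Z)$.

If $\Sh$ has degree $\delta$, we may replace $(\Sh,c)$ by $(q^{-\delta}\Sh,c-\delta t)$. We therefore assume that \emph{$\Sh$ has degree $0$}. Define the \textbf{level} $h_F$ of a fixed component by $c|_F=kx|_F+h_Ft$. It is a strictly increasing affine function of $H(F)$, so there are at least two distinct levels.

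Fix a homogeneous $\C[t]$-basis of $V$. Let $C(t)$ be the matrix of $c*$, which also depends on $q$, and let $S$ be the matrix of $\Sh$. Then $S$ is invertible over $\C[t,z,q^{\pm1}]$, and the commutation relation reads
\begin{equation}\label{comm}
z\theta S+C(t)S=S\,C(t+z).
\end{equation}

\subsection{Complete intersections}

Let $X=X_n(d_1,\ldots,d_r)$ with $n\geq3$. Unless $X=X_n(1)$, we take all $d_a\geq2$. By the Lefschetz theorem and adjunction, $b_i(X)=b_i(\CP^n)$ for $i\neq n$, and
$$\int_Xx^n=\prod_ad_a,\qquad c_1(X)=k_Xx,\qquad p_1(X)=\Big(n+1-\sum_a(d_a^2-1)\Big)x^2,$$
where $x$ is the hyperplane class. All Pontryagin classes of $X$ are polynomials in $x^2$.

\begin{lemma}\label{betti}
If $X$ is neither $X_n(1)$ nor $X_n(2)$, then $b_n(X)\geq n+1$.
\end{lemma}

\begin{proof}
Put $e_a=d_a-1$ and $b'_n=b_n(X_n)-b_n(\CP^n)=(-1)^n(\chi(X_n)-n-1)$. Hirzebruch's formula \cite[Section 22]{H} gives $\sum_n\chi(X_n)s^n=(1-s)^{-2}\prod_ad_a/(1+e_as)$. Hence
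$$\sum_nb'_ns^n=\frac1{(1+s)^2}\Big(\prod_a\frac{d_a}{1-e_as}-1\Big)=\sum_a\frac{e_a}{(1-e_as)(1+s)}\prod_{b<a}\frac{d_b}{1-e_bs}.$$
The coefficients of $1/((1-es)(1+s))$ are $(e^{n+1}+(-1)^n)/(e+1)$. For $e\geq1$ they are at least those of $1/(1-s^2)$. If $r=1$ and $e_1\geq2$, we get $b'_n\geq\frac23(2^{n+1}-1)\geq n+1$. If $r\geq2$, the term $a=2$ dominates $2/((1-s)(1-s^2))$, so $b'_n\geq2(\lfloor n/2\rfloor+1)\geq n+1$.
\end{proof}

\begin{theorem}[{\cite[Corollary 6.1]{LW}}]\label{lw}
If $n\geq4$ is even and $I_{JR}(X)=0$, then $X$ is $X_n(1)$, $X_n(2)$ or $X_n(2,2)$.
\end{theorem}

\section{Proof of Theorem \ref{odd}}\label{reduced}

The following algebraic statement is the main tool in both parities of $n$.

\begin{proposition}\label{key}
Let $P\in\C[\xi,t,q]$ be homogeneous and monic in $\xi$, where $\xi$ has degree $1$. Let $C(t)$ be the matrix of multiplication by $\xi$ on $E=\C[\xi,t,q]/(P)$, in a homogeneous $\C[t,q]$-basis. Suppose that \eqref{comm} has a solution $S$ which has degree $0$ and is invertible over $\C[t,z,q^{\pm1}]$. If $P(\xi,1,0)$ has at least two distinct roots, then $E$ has no non-zero nilpotent element.
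\end{proposition}

Let $Y\subset\CP^2$ be the possibly non-reduced curve $P=0$. It meets the line $q=0$ at the points $p_h=[h:1:0]$, where $h$ runs over the roots of $P(\xi,1,0)$. By \eqref{comm}, $S|_{z=0}$ commutes with $\xi$. It is therefore multiplication by a unit $f\in E[q^{-1}]$ of degree $0$. We view $f$ as an invertible function on $Y\setminus\{q=0\}$.

\begin{lemma}\label{local}
Each root $h$ is an integer, and $(q/t)^{-h}f$ is a unit of the local ring $\mathcal O_{Y,p_h}$.
\end{lemma}

\begin{proof}
Work over the domain $R=\C[t^{\pm1}][[z]]$, on which $t\mapsto t+z$ is an automorphism. After rescaling the basis by powers of $t$, the matrix $C|_{q=0}$ is $t$ times a constant matrix. So it is conjugate over $\C[t^{\pm1}]$ to $\bigoplus_h(ht+N_h(t))$, with each $N_h$ nilpotent.

There are an invertible matrix $g$ and a block diagonal matrix $C'$ over $R[[q]]$ with
$$z\theta g+Cg=gC',\qquad C'|_{q=0}=\bigoplus_h(ht+N_h).$$
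To see this, solve order by order in $q$. At order $q^j$, the diagonal blocks determine $C'$. On the block $(h,h')$ with $h\neq h'$, one must invert $jz+(h-h')t$ plus a nilpotent operator, and this is possible over $R$.

The matrix $S'=g(t)^{-1}Sg(t+z)$ has entries in $R((q))$ and satisfies \eqref{comm} with $C'$ in place of $C$. Suppose that its block $(h,h')$ is non-zero, with lowest order term $q^jB$. Then
$$\big(jz+ht-h'(t+z)\big)B+N_h(t)B-BN_{h'}(t+z)=0.$$
The last two terms define a nilpotent operator on $B$. So the scalar factor vanishes, that is, $h=h'=j$. Hence $S'$ is block diagonal, each $h$ is an integer, and the block of $h$ has entries in $q^hR[[q]]$. The same argument shows that the inverse of this block has entries in $q^{-h}R[[q]]$.

Now set $z=0$ and $t=1$. Then $g$ conjugates $C$ to $C'$. So it identifies the blocks with the factors of
$$\C[[q]][\xi]/(P(\xi,1,q))=\prod_h\widehat{\mathcal O}_{Y,p_h}.$$
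Thus $q^{-h}f$ and its inverse lie in $\widehat{\mathcal O}_{Y,p_h}$. By faithful flatness of completion, they lie in $\mathcal O_{Y,p_h}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We must show that $P$ is square-free. Suppose that $G^2$ divides $P$, where $G$ is irreducible and monic in $\xi$, of degree $e$. Let $Z$ be the reduced curve $G=0$.

\emph{Step 1: $f$ is constant modulo $G^2$.} The derivations $\partial_\xi$ and $\partial_t$ map the ideal $(G^2)$ into $(G)$. So $\partial_\xi f/f$ and $\partial_tf/f$ are well-defined sections of $\mathcal O_Z(-1)$ away from $q=0$. Near a point $p_h\in Z$, Lemma \ref{local} gives $f=q^hf_1/f_2$, where $f_1,f_2$ are homogeneous polynomials not vanishing at $p_h$. Both derivations kill $q$, so both sections extend over $p_h$. As $Z$ is an integral projective curve, they are zero.

In the chart $q=1$, the function $f$ is thus represented by a polynomial whose two partial derivatives lie in $(G)$. It is constant on $Z$, so $f=K+Gf_3$ with $K\in\C^*$. Then $G$ divides $f_3\,\partial_\xi G$, and hence it divides $f_3$. This proves that $f\equiv K$ modulo $G^2$ away from $q=0$.

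By Lemma \ref{local}, $Z$ can now pass through $p_h$ only if $h=0$. So $G(\xi,t,0)=\xi^e$. At $p_0$ the function $f$ is a unit of $\mathcal O_{Y,p_0}$, and $q$ is not a zero divisor modulo $G^2$. So the congruence $f\equiv K$ modulo $G^2$ holds in $\mathcal O_{Y,p_0}$ as well.

\emph{Step 2: the residue theorem.} By hypothesis there is a root $h\neq0$. Let $Z'$ be an irreducible component of $Y$ through $p_h$. Then $Z'\neq Z$. On the normalization of $Z'$, consider the meromorphic differential
$$\eta=\frac{t\,\xi^{e-1}}{G}\,\frac{df}{f}.$$
Take a point which does not lie over any $p_h$ with $h\neq0$. There $f$ is a unit, and $f-K$ is divisible by the square of a local equation of $Z$. So $df$ is divisible by that equation, and $\eta$ is holomorphic.

At a point over $p_h$ with $h\neq0$, the first factor of $\eta$ takes the value $1/h$. By Lemma \ref{local}, $df/f$ has a simple pole with residue $h\cdot\operatorname{ord}(q/t)$. So $\eta$ has residue $\operatorname{ord}(q/t)>0$. Such points exist, so the residues of $\eta$ have positive sum. This is impossible.
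\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Let $E=V^{even}[q]$, with the quantum product. The classes $1,c,\ldots,c^{*n}$ reduce modulo $(t,q)$ to a basis of $H^{even}(M,\C)$, so they form a $\C[t,q]$-basis of $E$. Hence $E=\C[\xi,t,q]/(P)$, where $P$ is the characteristic polynomial of $c*$. By Theorem \ref{kirwan}, the roots of $P(\xi,1,0)$ are the levels $h_F$. The operator $\Sh$ has degree $0$, so it preserves the even part. Proposition \ref{key} now shows that $E$ has no non-zero nilpotent element.

Suppose that $M$ has odd cohomology. By Poincar\'e duality there are odd classes $\alpha,\beta\in V$ whose product is non-zero in $H^*(M,\C)$. Then $\alpha*\beta$ is a non-zero element of $E$. Its square is zero, because $\alpha*\alpha=0$. This is a contradiction.
\end{proof}

\section{Results in even complex dimensions}\label{even}

In this section $n\geq4$ is even, and $b_i(M)=b_i(\CP^n)$ for $i\neq n$. By Theorem \ref{kirwan}, the fixed components have no odd cohomology. Being symplectic, each $F$ has $b_{2j}(F)\geq1$ for $0\leq j\leq n_F$.

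\subsection{Non-standard fixed components}

\begin{lemma}\label{middle}
Suppose that a fixed component $F_0$ is not standard, and put $m=n_{F_0}$. Then $m\geq2$ is even, $\lambda_{F_0}=(n-m)/2$, and $b_{2j}(F_0)=1$ for $0\leq j\leq m$ with $2j\neq m$. Moreover $b_m(F_0)=b_n(M)$. The other fixed components are standard, and there are at most $n-m$ of them.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{F_0}$. If $b_{2j}(F_0)>1$, then $2j+2\lambda=n$ by Theorem \ref{kirwan}. Poincar\'e duality on $F_0$ gives $2m-2j+2\lambda=n$ as well. So $2j=m>0$, which proves the first assertions.

Thus $F_0$ contributes to $b_{n-m}(M),\ldots,b_{n+m}(M)$, and in particular to $b_{n\pm2}(M)$. Any other component is therefore of one of three types:
\begin{itemize}
\item \emph{low}: it contributes only to $b_i(M)$ with $i<n-m$;
\item \emph{high}: it contributes only to $b_i(M)$ with $i>n+m$;
\item \emph{middle}: it is an isolated point $p$ with $\lambda_p=n/2$.
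\end{itemize}
The low and high components are standard. The sum of $n_F+1$ over the low components is $\lambda$, and likewise for the high ones. It remains to exclude middle points.

Among the middle and high components, choose $F$ with $H(F)$ least. If $H(F)\leq H(F_0)$, then all components strictly below $F$ are low. Lemma \ref{index} then gives $\lambda_F\leq\lambda<n/2$, which is false. So every middle point lies strictly above $F_0$. Replacing $H$ by $-H$ shows that it also lies strictly below $F_0$. Hence there is none.
\end{proof}

\begin{lemma}\label{pont}
In the situation of Lemma \ref{middle}, suppose that $b_n(M)\geq n$ and that $p_1(M)=\rho x^2$ with $\rho<0$. Then $\rho\geq k-(n-m)$.
\end{lemma}

\begin{proof}
Normalize $H(F_0)=0$, and write $\lambda=(n-m)/2$. Let $w$ be the largest absolute value of a weight along $F_0$. Let $N$ be the component of $M^{\Z_w}$ containing $F_0$. Its complex dimension $n_N$ is greater than $m$.

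We claim that $F_0$ is not extremal in $N$. Otherwise, after reversing the action if necessary, $F_0=N_{\min}$. Then $b_m(N)\geq b_m(F_0)=b_n(M)\geq n$. On the other hand $2n_N-m\neq m$, so each fixed component contributes at most $1$ to $b_{2n_N-m}(N)$. Hence $b_{2n_N-m}(N)\leq n-m+1<n$. This contradicts Poincar\'e duality on $N$ and proves the claim.

The group $\Z_w$ acts trivially on the connected manifold $N$. So its representation on the fibres of an equivariant bundle is constant along $N$. Applying this to the line bundle of $x$ gives
$$H(N_{\min})=-a_-w,\qquad H(N_{\max})=a_+w,\qquad\text{with integers }a_\pm\geq1.$$
Let $wv_1,\ldots,wv_n$ be the weights along $F_0$, zeros included. Then $|v_i|\leq1$, and exactly $\lambda$ of the $v_i$ are negative. Applying the same remark to $TM$, the weights of $M$ along $N_{\min}$ can be listed as $w(v_i+j_i)$ with $j_i\in\Z$. By \eqref{wsum}, $\sum_ij_i=ka_-$.

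Let $Q(F)$ be the sum of the squares of the weights along $F$. The equivariant Pontryagin class differs from $\rho x^2$ by a combination of $xt$ and $t^2$. Restricting to fixed points gives
$$Q(F)-Q(F_0)=\rho H(F)^2+\beta wH(F)$$
for a constant $\beta$. For every integer $j$, the inequalities $j(j\pm1)\geq0$ and $(j-1)(j-2)\geq0$ give
$$j^2+2jv\geq j\quad(0\leq v\leq1),\qquad j^2+2jv\geq j-2\quad(-1\leq v<0).$$
Therefore
$$\rho a_-^2-\beta a_-=\frac{Q(N_{\min})-Q(F_0)}{w^2}=\sum_i(j_i^2+2j_iv_i)\geq ka_--2\lambda.$$
Reversing the action gives $\rho a_+^2+\beta a_+\geq ka_+-2\lambda$. Divide these inequalities by $a_-$ and $a_+$ respectively, and add them. The result is $\rho(a_-+a_+)\geq2k-4\lambda$. Since $\rho<0$ and $a_-+a_+\geq2$, we conclude that $\rho\geq k-2\lambda$.
\end{proof}

\subsection{Manifolds with $k>n/2$}

\begin{theorem}\label{large}
Suppose that $k>n/2$ and $b_n(M)\geq3$. Then every fixed component is standard, and $b_n(M)\leq\int_Mx^n$.
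\end{theorem}

Let $U\subset V$ be the $\C[t]$-span of the cup powers $1,c,\ldots,c^n$. The pairing $\langle c^i,c^j\rangle$ is zero for $i+j<n$ and is a non-zero constant for $i+j=n$. So the pairing is perfect on $U$, and
$$V=U\oplus W[t],\qquad W[t]=U^\perp.$$
Here $W$ is a vector space of classes of degree $n/2$, and $\dim W=b_n(M)-1\geq2$. The pairing on $W$ is symmetric and non-degenerate. We write all matrices in a basis consisting of the $c^j$ and a basis of $W$. The hypotheses of Theorem \ref{large} are in force for the next two lemmas.

\begin{lemma}\label{kill}
For all $\alpha\in W$ we have $c*\alpha=0$.
\end{lemma}

\begin{proof}
For $j<n$ we have $\langle c\alpha,c^j\rangle=\langle\alpha,c^{j+1}\rangle=0$. So the $U$-component of $c\alpha$ is a multiple of $1$. Since $k\geq n/2+1$, counting degrees gives
\begin{equation}\label{calpha}
c*\alpha=tA\alpha+\big(\mu(\alpha)q^k+\mu'(\alpha)t^{n/2+1}\big)\cdot1,
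\end{equation}
with $A\in\operatorname{End}(W)$ and $\mu,\mu'\in W^*$.

First set $t=0$, and choose $0\neq\alpha_0\in\ker\mu$. Then $\mu(\alpha)q^k\alpha_0=(c*\alpha)*\alpha_0=\alpha*(c*\alpha_0)=0$. So $\mu=0$.

Next we show that $A=0$. Put $C_0=C(0)$ and $\dot C=\partial_tC(0)$, and expand $S|_{t=0}=S_0+zS_1+\cdots$. The matrix $C_0$ is self-adjoint and kills $W$, so it preserves the span of the $c^j$. It sends $c^j$ to $c^{j+1}$ plus a combination of lower powers. Hence an element of this span in $\ker C_0$ is determined by its coefficient of $c^n$.

By \eqref{comm}, $S_0$ commutes with $C_0$. So for $\alpha\in W$ we have $S_0\alpha=\alpha'+u$, where $\alpha'\in W$ and $u\in\ker C_0$ is a combination of the $c^j$. By homogeneity, the coefficient of $c^n$ in $u$ is $\ell(\alpha)q^{-n/2}$ for some $\ell\in W^*$. A non-zero $\alpha\in\ker\ell$ has $S_0\alpha=\alpha'\neq0$, so the exponent $0$ of $q$ occurs in $\Sh$. By Theorem \ref{shift}, all exponents are then divisible by $k$. As $0<n/2<k$, this forces $\ell=0$. Thus $S_0W\subset W$, and $\theta S_0$ kills $W$.

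The coefficient of $z$ in \eqref{comm} at $t=0$ is
$$\theta S_0+C_0S_1=S_1C_0+S_0\dot C.$$
Applying this to $\alpha\in W$ gives $A\alpha=\dot C\alpha=C_0S_0^{-1}S_1\alpha$. The image of $C_0$ is orthogonal to $W$, so $A=0$.

Now \eqref{calpha} reads $c*\alpha=\mu'(\alpha)t^{n/2+1}$. The argument used for $\mu$ shows that $\mu'=0$.
\end{proof}

As $c*$ is self-adjoint, it preserves $U[q]$, and $C=C_U\oplus0$. As in the proof of Theorem \ref{odd}, the quantum powers $1,c,\ldots,c^{*n}$ form a basis of $U[q]$. So $U[q]$ is a subring, isomorphic to $\C[\xi,t,q]/(P)$, where $P$ is the characteristic polynomial of $C_U$. The class $1$ is non-zero on every fixed component, so the roots of $P(\xi,1,0)$ are exactly the levels $h_F$.

\begin{lemma}\label{ured}
The ring $U[q]$ has no non-zero nilpotent element.
\end{lemma}

\begin{proof}
Let $B$ be the block of $S$ mapping $U$ to $W$. By \eqref{comm}, $z\theta B=BC_U(t+z)$. Suppose that $B\neq0$, with lowest order term $q^jB_j$. Then $jz$ is an eigenvalue of $C_U(t+z)|_{q=0}$. So $jz=h(t+z)$ for some level $h$, and $j=0$. Thus $B$ is polynomial in $t,z,q$.

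The vector $B\cdot1\in W[t,z,q]$ has degree $0<n/2$, so it vanishes. If $Bv=0$, then
$$B\big(z\theta v+C_U(t+z)v\big)=z\theta(Bv)=0.$$
Starting from $v=1$ and iterating, we find vectors in $\ker B$ which reduce to $1,c,\ldots,c^n$ modulo $(t,z,q)$. They form a basis, so $B=0$.

Hence $S$ is block triangular. Its block on $U$ is invertible, has degree $0$, and satisfies \eqref{comm} for $C_U$. Now apply Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Setting $q=0$ in Lemma \ref{kill} gives $cW=0$. Let $\nu_h$ be the multiplicity of $h$ as a root of $P(\xi,1,0)$, so that $\sum_h\nu_h=n+1$. Cup product with $c$ on $U[t^{-1}]$ has a single Jordan block of size $\nu_h$ for each level $h$. We compare this with $V[t^{-1}]=\bigoplus_FH^*(F,\C)[t^{\pm1}]$. On the summand of $F$, the operator $c-h_Ft$ is nilpotent of order exactly $n_F+1$.

At a level $h\neq0$ there is only one Jordan block. So there is one fixed component, it is standard, and $n_F+1=\nu_h$.

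Since $W\neq0$, zero is a level. The components at this level have total Betti number $\nu_0+\dim W$, and $c$ has rank $\nu_0-1$ on their cohomology. Let $F$ be one of them, and put $\nu_-=\sum_{h<0}\nu_h$ and $\nu_+=\sum_{h>0}\nu_h$. Then $n_F+1\leq\nu_0$. Lemma \ref{index}, applied to $H$ and to $-H$, gives
$$\lambda_F\leq\nu_-,\qquad n-n_F-\lambda_F\leq\nu_+.$$
As $\nu_-+\nu_0+\nu_+=n+1$, all three inequalities are equalities. There are two cases.

\emph{Case $\nu_0\geq2$.} Each component at level zero contributes at least $\nu_0-1$ to the rank of $c$. So there is only one, say $F_0$, of complex dimension $m=\nu_0-1$. Its total Betti number exceeds $m+1$, so Lemma \ref{middle} applies to it.

A class $\alpha\in W$ is killed by $c$, so it vanishes on all other components. On $F_0$, each coefficient of $\alpha$ as a polynomial in $t$ is killed by $x|_{F_0}$. For $2j<m$, multiplication by $x$ is injective on $H^{2j}(F_0,\C)=\C x^j$. Hence $\alpha|_{F_0}\in H^{\geq m}(F_0,\C)[t]$. Since $F_0$ has real dimension $2m<3m$, the cup product of any three classes in $W$ is zero.

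For $\alpha,\beta,\gamma\in W$, the polynomial $\langle\alpha*\beta,\gamma\rangle$ has degree $n/2<k$. So it has no quantum correction, and it vanishes. Thus $\alpha*\beta\in U[q]$. By Lemma \ref{kill}, $\langle\alpha*\beta,c^{*j}\rangle=0$ for $j\geq1$, while $\langle\alpha*\beta,1\rangle=\langle\alpha,\beta\rangle$. It follows that $\alpha*\beta=0$ if and only if $\langle\alpha,\beta\rangle=0$.

As $W$ is a complex vector space of dimension at least $2$, we can choose $\alpha,\beta$ with $\langle\alpha,\alpha\rangle=0$ and $\langle\alpha,\beta\rangle=1$. Then $\alpha*\beta$ is a non-zero element of $U[q]$ with square zero. This contradicts Lemma \ref{ured}.

\emph{Case $\nu_0=1$.} Level zero consists of $1+\dim W=b_n(M)$ isolated points, so all fixed components are standard. Each such point $p$ has $\nu_-$ negative and $\nu_+$ positive weights. Let $\gamma^-$ and $\gamma^+$ be the products of $(x-H(F)t)^{n_F+1}$ over the components below and above level zero, respectively. The class $\gamma^-\gamma^+$ lifts $x^n$ and vanishes on the components at non-zero levels. The localization formula \cite{AB} gives
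$$\int_Mx^n=\sum_p\frac{\gamma^-(p)}{e^-(p)}\cdot\frac{\gamma^+(p)}{e^+(p)},$$
where $e^-(p)$ and $e^+(p)$ are the equivariant Euler classes of the negative and positive parts of $T_pM$. By Lemma \ref{index}, both quotients are integers. They are positive: in the first quotient all linear factors are positive multiples of $t$, and in the second all are negative multiples, equally many above and below. Hence $\int_Mx^n\geq b_n(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first reduce the remaining hypotheses to b).

\begin{lemma}\label{todd}
Suppose that $M$ is diffeomorphic to a complete intersection $X$ of even complex dimension $n\geq4$.
\begin{enumerate}
\item[i)] If $k<k_X$, then $\Td(M,\omega)=0$.
\item[ii)] If $M_{\min}$ or $M_{\max}$ has real dimension at most $4$, then $\Td(M,\omega)=1$.
\item[iii)] If $n=4$, then the hypothesis of ii) holds.
\end{enumerate}
\end{lemma}

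\begin{proof}
i) Identify $M$ with $X$. The class $x$ is the hyperplane class up to sign. As $n$ is even, this sign affects neither the orientation nor the integral $\Td(M,\omega)=\int_Me^{kx/2}\hat A(M)$. Comparing second Stiefel-Whitney classes gives $k\equiv k_X$ modulo $2$. Put $j=(k_X-k)/2$. Then $0<j<k_X$, and $\Td(M,\omega)=\chi(X,\mathcal O(-j))$ by Riemann-Roch. This is zero by Kodaira vanishing and Serre duality.

ii) By Theorem \ref{kirwan}, the extremal component has $b_1=0$ and $b_2\leq1$. So it is a point, a sphere, or a symplectic $4$-manifold with $\chi=3$ and $\sigma=1$. Its Todd genus is $1$ in each case, and Theorem \ref{genera} a) applies.

iii) If both extremal components had real dimension $6$, each would contribute to $b_2(M)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ is neither $X_n(1)$ nor $X_n(2)$. Then $b_n(M)\geq n+1$ by Lemma \ref{betti}. For odd $n$, this contradicts Theorem \ref{odd}. So let $n$ be even. By Lemma \ref{todd}, each of the hypotheses implies $k\geq k_X$. We claim that $k>n/2$.

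Suppose first that all fixed components are standard. Then $I_{JR}(M)=0$ by Theorem \ref{genera} b), so $X=X_n(2,2)$ by Theorem \ref{lw}. Hence $k\geq k_X=n-1>n/2$.

Suppose next that some component is not standard. Put
$$s=\sum_a(d_a-1),\qquad\rho=n+1-\sum_a(d_a^2-1).$$
Then $k_X=n+1-s$, and $\rho\leq n+1-3s$ because all $d_a\geq2$. If $\rho\geq0$, then $s\leq(n+1)/3<n/2$. If $\rho<0$, then Lemma \ref{pont} with $m\geq2$ gives
$$n+1-3s\geq\rho\geq k_X-n+2=3-s,$$
so again $s<n/2$. In both cases $k\geq k_X>n/2$, which proves the claim.

By Theorem \ref{large}, all fixed components are standard and $b_n(M)\leq\int_Mx^n$. As above, the first conclusion forces $X=X_n(2,2)$. The second then says that $n+1\leq b_n(M)\leq4$, which is false.
\end{proof}

\section{The remaining case}\label{remaining}

The last paragraph of the proof uses only the inequality $k>n/2$. So suppose that $(M,\omega)$ has a non-trivial Hamiltonian $S^1$-action and is diffeomorphic to a complete intersection $X\neq X_n(1),X_n(2)$, with $n\geq3$. Then all of the following hold:
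\begin{itemize}
\item $n\geq6$ is even, and $X$ is Fano;
\item $0<k(\omega)<k_X$ and $k(\omega)\leq n/2$;
\item $\Td(M,\omega)=0$, and both extremal components have real dimension at least $6$.
\end{itemize}
For $n=6$ and $n=8$, only $X=X_n(2,2)$ is possible. Indeed, for any other $X$ there is a non-standard fixed component, by Theorems \ref{genera} b) and \ref{lw}. The proof of Lemma \ref{middle} then shows that $M_{\min}$ has complex dimension at most $n/2-2\leq2$.

We have not excluded this case. When $k\leq n/2$, the quantum product of two primitive classes may have a primitive component, and it need not be nilpotent. By Lemma \ref{todd}, an affirmative answer to the following question would complete the answer to Question \ref{ques} for all $n\geq3$.

\begin{question}
Must a closed symplectic manifold with $b_2=1$ and a non-trivial Hamiltonian $S^1$-action have non-zero Todd genus?
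\end{question}

\end{document}
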